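\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Herm}{\mathrm{Herm}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Hermitian matrices and multiple covers of a degenerate disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

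\begin{document}

\begin{abstract}
We prove a genus zero multiple cover formula for an isolated holomorphic disc which is half of a smooth real rational curve in a Calabi--Yau threefold. The normal bundle is arbitrary, and the disc may be arbitrarily degenerate. We show that sheaves of degree $d$ near the disc, equipped with a metric along the boundary, are the critical points of a function of Hermitian $d\times d$ matrices. The Ooguri--Vafa number in degree $d$ is the index of this function on the moduli space of irreducible matrices. The proof identifies the linking numbers of holomorphic discs with Morse indices. For a generic disc, the result expresses the framed integers of Aganagic--Klemm--Vafa and Katz--Liu as Euler characteristics.
\end{abstract}

\maketitle

\section{Introduction}

String duality predicts that the rational numbers of Gromov--Witten theory are assembled from integers, and that these integers count sheaves rather than maps. For closed strings, this prediction has become precise mathematics. Katz \cite{Ka} defined the genus zero integers using moduli spaces of one-dimensional sheaves. For a contractible rational curve he showed that they agree with the integers which Bryan--Katz--Leung \cite{BKL} had obtained by deforming the curve into generic ones. The sheaves near a rational curve are in turn the critical points of a function of noncommuting matrices (Ferrari \cite{Fe}, Aspinwall--Katz \cite{AK}, Brown--Wemyss \cite{BW}).

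There are parallel predictions for open strings. Ooguri--Vafa \cite{OV} extracted integers from counts of holomorphic discs bounding a special Lagrangian submanifold, and Labastida--Mari\~no--Vafa \cite{LMV} proposed that these integers come from bordered curves carrying flat unitary bundles. Katz--Liu \cite{KL} computed the multiple covers of a generic disc, whose normal bundle doubles to $\Oh(-1)\oplus\Oh(-1)$, and found the framing dependence predicted by Aganagic--Klemm--Vafa \cite{AKV}. Ekholm--Shende \cite{ES1,ES2} have since given foundations for counting bordered curves and derived the formula for the generic disc within their theory. As far as we know, there has been no formula for a degenerate disc, and no open counterpart of the description by sheaves.

In this paper we supply both, for disc invariants. Let $D$ be half of a smooth real rational curve with normal bundle $\Oh(k-1)\oplus\Oh(-k-1)$ in a real Calabi--Yau threefold. We construct functions $W_d$ of $k$ Hermitian $d\times d$ matrices, whose critical points are sheaves on bordered curves near $D$ with a metric along the boundary. If $D$ is isolated, we prove that its contribution in degree $d$ is
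\[
N_d=\sum_{j\mid d}\frac{n_{d/j}}{j^2},
\]
where $n_d$ is the index of the gradient of $W_d$ on the moduli space of irreducible $k$--tuples. This index is an integer by construction, and it is defined without perturbing the geometry. Raising the framing by one amounts to adjoining a new matrix $Y$ and subtracting $\tr Y^2$ from $W_d$.

When the boundary condition is perturbed, $D$ breaks up into curves of many degrees and topological types. Our main step is to show that the linking numbers of the resulting discs are Morse indices. The other curves contribute nothing to the index, because their Jacobians move the corresponding critical points.

Several ingredients have precedents. The matrix model is a version with boundary of that in \cite{Fe}. Definite Hermitian structures on sheaves over real curves appear in Vinnikov \cite{Vi} and Kummer--Shamovich \cite{KS}. Agostini--Kummer \cite{AgK} express the writhe of a rational space curve through a quadratic form. The use of Jacobians to remove curves of positive genus is familiar in the closed theory, for instance from Toda \cite{To}.

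The result has two limitations. It concerns disc invariants only, and we do not obtain a formula in higher genus. Also, we define $N_d$ by the usual prescription of perturbing and counting linked discs, which is recalled in Section~\ref{inv}. We prove independence of the perturbation within a fixed local model, but we do not construct a virtual fundamental class.

The paper is organized as follows. Section~\ref{inv} describes the invariants, and Section~\ref{fibred} puts a neighborhood of the disc in a standard form. In Section~\ref{sheaves} we construct the matrix model, and in Section~\ref{hessian} we compute its Morse indices. Section~\ref{jacobian} treats the curves which are not discs. In Section~\ref{euler} we define the index and evaluate it for quadratic functions. The main result, Theorem~\ref{main}, is stated with examples in Section~\ref{results}, and its proof is finished in Section~\ref{final}.

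\section{Disc invariants and multiple covers}\label{inv}

\subsection{Framings}

Let $X$ be a complex threefold with a holomorphic volume form $\Omega$. Let $L\subset X$ be a real threefold on which $\Omega$ restricts to a real volume form, and orient $L$ by this form. Special Lagrangians are examples. The normal bundle $\N$ of an embedded holomorphic disc $D$ bounding $L$ is a Riemann--Hilbert bundle in the sense of \cite[Section 3]{KL}. Its double is
\[
\Oh(k-1)\oplus\Oh(-k-1),\qquad k=k(D)\geq0.
\]
We call $D$ \emph{generic} if $k=0$.

Choose a real line subbundle $\N^+$ of degree $k-1$. It determines a normal line field along $\partial D$ in $L$, unique up to isotopy. Suppose $\partial D$ lies in a solid torus $T\subset L$ with a given orientation preserving embedding in $\R^3$. Then this line field has a self-linking number $\slk(D)\in\frac{k-1}{2}+\Z$.

Now take $T$ to be a tubular neighborhood of $\partial D$. A curve with boundary in $T$ has \emph{degree} $d$ if its boundary is homologous to $d\,\partial D$. Changing the embedding of $T$ adds a fixed integer multiple of $dd'$ to the linking number of curves of degrees $d$ and $d'$. By \emph{framing} $a\in\Z$ we mean an embedding for which
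\begin{equation}\label{framing}
\slk(D)=a+\frac{k-1}{2}.
\end{equation}

\subsection{Generic discs}

Let $D_1,\ldots,D_s$ be disjoint generic discs with boundary in $T$, of positive degrees $d_i$. Put
\begin{equation}\label{Cmatrix}
C_{ij}=\lk(\partial D_i,\partial D_j)\quad(i\neq j),\qquad C_{ii}=\slk(D_i)+\tfrac12.
\end{equation}
Define power series $y_i(x_1,\ldots,x_s)$ with constant term $1$ by
\begin{equation}\label{nahm}
1-y_i^{-1}=(-1)^{C_{ii}}x_i\prod_j y_j^{-C_{ij}}.
\end{equation}
The \emph{disc invariants} $N_d$ of the collection are given by
\begin{equation}\label{Nd}
\sum_{d\geq1}dN_dx^d=\sum_i d_i\log y_i(x^{d_1},\ldots,x^{d_s}).
\end{equation}
For a single disc of degree one in framing $a$, Lagrange inversion gives
\begin{equation}\label{KLformula}
N_d=\frac{(-1)^{ad}}{d^2}\,\frac{\prod_{j=1}^{d-1}(j-da)}{(d-1)!}.
\end{equation}
This is the formula of \cite{KL}, with the sign of \cite{AKV}. In general, \eqref{nahm} is the classical limit of the quiver partition function of Ekholm--Kucharski--Longhi \cite{EKL}. It counts trees of multiply covered discs whose edges are weighted by linking numbers. See also Iacovino \cite{Ia}, and \cite{ES1} for the role of linking in deformation invariance.

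\subsection{Isolated discs}

\begin{df}
The disc $D$ is \emph{isolated through degree} $d$ if it has a compact neighborhood $U$ with the following property. Every holomorphic map from a connected bordered Riemann surface to $(U,U\cap L)$, of degree between $1$ and $d$, has image $D$.
\end{df}

Half of a contractible real rational curve is isolated through every degree, as one sees by doubling.

The contribution $N_d(a)$ of an isolated disc in framing $a$ is defined as follows. Perturb $L$ so that the simple discs in $U$ of degree at most $d$ are embedded, generic, disjoint and finite in number. Then apply \eqref{Nd} to them. The perturbations we use are described in Section~\ref{perturb}. That they have the required properties, and that they all give the same answer, is part of Theorem~\ref{main}.

\section{Fibred boundary conditions}\label{fibred}

\subsection{The local model}

Fix an integer $\ell\geq-1$. On $\C^3$ with coordinates $(z,u,v)$, write $z=e^{i\theta}$ and put
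\[
\Phi=(\Phi_1,\Phi_2)=(z^{-\ell/2}u,\ z^{\ell/2+1}v),\qquad
\Omega=-i\,dz\wedge du\wedge dv=d\theta\wedge d\Phi_1\wedge d\Phi_2.
\]
If $\ell$ is odd, then $\Phi$ changes sign around the circle. Accordingly we identify $(\theta,\xi)\in\R\times\R^2$ with $(\theta+2\pi,(-1)^\ell\xi)$. For a smooth real function $H(\theta,\xi)$ of compact support, write
\[
H(\theta,\xi)=\int_{\R^2}\hat H(\theta,\lambda)e^{i\lambda\cdot\xi}\,d\lambda,\qquad
\|H\|=\sup_\theta\int|\lambda|^2|\hat H(\theta,\lambda)|\,d\lambda.
\]
Let $\nabla H$ be the gradient in $\xi$, and let
\[
K=\begin{pmatrix}0&-i\\ i&0\end{pmatrix}.
\]
Throughout, $\epsilon>0$ is a sufficiently small absolute constant.

\begin{df}
A \emph{fibred boundary condition} is a submanifold
\[
L_H=\{|z|=1,\ \Phi=\xi+K\nabla H(\theta,\xi),\ \xi\in\R^2\},\qquad \|H\|<\epsilon.
\]
A \emph{local model} consists of $L_H$ and an embedded holomorphic disc $D$ bounding $L_H$, such that $z|_D$ is nonconstant and $\nabla H$ is real analytic near $\partial D$.
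\end{df}

The form $\Omega$ is a real volume form on $L_H$, and $(\theta,\xi)$ are oriented coordinates there. The model of \cite{KL} is, up to a linear change of $(u,v)$, the case $\ell=-1$, $H=0$.

Suppose $z$ has degree $e>0$ on a curve bounding $L_H$. By the Hopf lemma, the boundary of the curve consists of $e$ strands $\xi^p(\theta)$, $0\leq\theta\leq2\pi$. We embed $L_H$ in the standard solid torus by $(\theta,e^{i\ell\theta/2}(\xi_1+i\xi_2))$, and denote the resulting linking numbers by $\lk'$ and $\slk'$. Let $\rot$ denote the change of argument over $[0,2\pi]$, divided by $2\pi$. For disjoint embedded discs,
\begin{equation}\label{linking}
\begin{aligned}
\lk'(\partial D,\partial D')&=\sum_{p,q}\rot(\xi^p-\xi'^q)+\frac{\ell ee'}2,\\
\slk'(D)&=\sum_{p\neq q}\rot(\xi^p-\xi^q)+\sum_p\rot(\nu^p)+\frac{\ell e^2}2,
\end{aligned}
\end{equation}
where $\nu^p(\theta)\in\R^2$ is a unit vector along the line field of $\N^+$.

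\subsection{Real rational curves}

A neighborhood of a rational curve need not retract holomorphically onto it. We avoid this difficulty by letting $z$ have large degree on $D$.

\begin{pro}\label{embed}
Let $X$ be a smooth real quasi-projective threefold with a real holomorphic volume form, and let $L=X(\R)$. Let $D$ be half of a smooth real rational curve $Z\subset X$ with real points. Then $(X,L,\Omega)$ is isomorphic near $D$ to a local model.
\end{pro}

\begin{proof}
Let $A$ be a high power of a real ample line bundle. By Serre vanishing, real sections of $A$ and its powers over the first order neighborhood of $Z$ extend to $X$.

Choose real sections $s_0,s_1$ of $A$ whose zeros on $Z$ are real, simple and interlacing. After changing the sign of $s_1$ if necessary, $z=(s_0+is_1)/(s_0-is_1)$ is holomorphic near $D$ and maps $D$ onto the unit disc. Clearly $|z|=1$ on $L$. By adding general real sections which vanish on $Z$, we arrange that $dz\neq0$ at the finitely many critical points of $z|_D$, and hence along $D$.

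Next let $\ell$ be large and even, let $t$ be a general real section of $A^\ell$, and put $u=t/(s_0-is_1)^\ell$. Then $\Phi_1=t/(s_0^2+s_1^2)^{\ell/2}$ is real on $L$. The vanishing of $dz\wedge du$ imposes four real conditions on $t$ at an interior point of $D$, and two at a boundary point. So $dz\wedge du\neq0$ along $D$. In the same way, $(z,u)|_D$ is an immersion which identifies only finitely many pairs of points.

Define a vector field $\Xi$ by $\iota_\Xi\Omega=-i\,dz\wedge du$. It is nowhere tangent to $D$. A disc has a holomorphic tubular neighborhood, so $D$ lies in a complex surface transverse to $\Xi$. We can therefore solve $\Xi v=1$ near $D$, with any prescribed holomorphic function as $v|_D$. This gives $\Omega=-i\,dz\wedge du\wedge dv$. We choose $v|_D$ to separate the identified pairs, and to make $\Phi_2$ real at the boundary points belonging to these pairs. Then $(z,u,v)$ embeds a neighborhood of $D$ in $\C^3$, and the strands $\xi^p=\re\Phi^p$ of $\partial D$ stay at distance at least $3c$ from one another, for some $c>0$.

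Since $\Phi_1$ is real and $\Omega$ is a real volume form on $L$, near each strand $L$ has the equations
\[
\im\Phi_1=0,\qquad \im\Phi_2=\partial_{\xi_1}H^p(\theta,\xi_1)
\]
for an analytic function $H^p$. It remains to combine the $H^p$ into one function of small norm.

By our choice of $v$, the function $\im\Phi_2$ on $\partial D$ depends only on $(\theta,\xi_1)$. So for any $\delta>0$ there is a smooth compactly supported $H^0(\theta,\xi_1)$ with $|\partial_{\xi_1}(H^p-H^0)|\leq\delta$ on every strand. Normalize $H^p$ to agree with $H^0$ on its strand.

Now replace $(u,v)$ by $(Ru,v/R)$, with $R$ large. The strands are then at distance at least $3c/R$, and $H^p$ is replaced by $H^p(\theta,\xi_1/R)$. Let $\beta$ be a cutoff function supported in the unit disc and equal to $1$ near the origin. In the new coordinates, put
\[
H=\beta(\xi/R^2)\,H^0(\theta,\xi_1/R)+\sum_p\beta\bigl(R(\xi-\xi^p)/c\bigr)\,(H^p-H^0)(\theta,\xi_1/R).
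\]
Then $L_H=L$ near $\partial D$. The first term has norm $O(R^{-2})$. In each of the others, the linear part of $H^p-H^0$ contributes $O(\delta/c)$ and the remainder contributes $O(R^{-2})$. Taking $\delta$ small and then $R$ large gives $\|H\|<\epsilon$.
\end{proof}

\subsection{Perturbations}\label{perturb}

From now on we work in a local model. Choose an open tube $T$ about $\partial D$ in the space of $(\theta,\xi)$, such that $\nabla H$ is analytic near its closure. Let $\chi$ be a cutoff function equal to $1$ on $T$. Let $\PP$ be the closure of the real polynomials in $\xi$ and $e^{\pm i\theta/2}$ which are well defined on this space, in the supremum norm on a fixed complex neighborhood of the support of $\chi$.

We perturb $H$ to $H+\chi G$, where $G$ lies in a small ball of $\PP$. We say that \emph{general} $G$ has a property if it holds on a residual subset of this ball. A map is \emph{simple} if it is generically injective.

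The next lemma is a version of the transversality theorem of Oh \cite{Oh}.

\begin{lm}\label{transverse}
For general $G$, the simple discs of positive degree with boundary on $L_{H+\chi G}$ over $T$ are embedded, generic and pairwise disjoint.
\end{lm}

\begin{proof}
On a disc, $z$ is a Blaschke product of some degree $e$, and depends on $2e+1$ real parameters. For fixed $z$, the boundary condition is a Fredholm equation for holomorphic $(u,v)$ with boundary values of Sobolev class $H^1$. Its index is $2-2e$, by the Riemann--Roch theorem of \cite[Section 3]{KL}. The expected dimension modulo reparametrization is thus zero.

Consider a simple map from one disc or from the disjoint union of two. By analyticity it identifies only finitely many boundary points. We linearize the boundary equation in $(u,v,G)$. We adjoin to it the evaluation of the $1$--jet of $(u,v)$ at finitely many interior points, and of $\re\Phi$ at finitely many boundary points. We claim that the resulting operator is onto.

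Its range is closed and of finite codimension, so it suffices to prove density. Given a target, choose polynomials $(\delta u,\delta v)$ which have the required evaluations and solve the equation at the identified boundary points. The error vanishes at these points, so it is an $H^1$ limit of smooth functions vanishing near them. Such a function is produced by the gradient of a smooth $\delta G$, which can be approximated in $C^2$ by elements of $\PP$. This proves the claim.

Now apply the Sard--Smale theorem. Pairs of interior points with the same value of $z$ depend on two parameters, and a coincidence imposes four conditions. For boundary points these numbers are one and two. The map can fail to be an immersion only at one of the finitely many critical points of $z$, and this imposes four conditions. So none of these occurs for general $G$. Finally, a regular embedded disc of index zero has $H^0(\N)=0$, that is, $k=0$.
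\end{proof}

\section{Hermitian sheaves and their moduli spaces}\label{sheaves}

In Sections~\ref{sheaves}--\ref{jacobian}, the letter $H$ denotes either the original function or a perturbation of it. We write $\oint$ for the average over $\theta$, and $|\cdot|$ for the Hilbert--Schmidt norm. We write $\re$ and $\im$ for the Hermitian real and imaginary parts of a matrix.

\subsection{The action}

We consider pairs $w=(w_1,w_2)$ of matrix valued functions of $\theta$ with Fourier modes in $\ell/2+\Z$. A mode $j$ is \emph{low} if $|j|\leq\ell/2$, and \emph{high} otherwise. We use the following notation.
\begin{itemize}
\item $\Lambda$ is the space of pairs $(w_1,0)$ having only low modes.
\item $P_\Lambda$ and $P''$ are the orthogonal projections to $\Lambda$ and to the high modes.
\item $\sigma$ multiplies a high mode $j$ by the sign of $j$, and kills the low modes.
\item $\HH_\pm$ is the sum of $\Lambda$ and the high modes of sign $\pm$.
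\end{itemize}
Thus $\Phi\in\HH_+$ exactly when $u$ and $v$ extend holomorphically to the unit disc.

For a pair $\xi=(\xi_1,\xi_2)$ of Hermitian $r\times r$ matrices, define $H(\theta,\xi)$ by the Fourier integral of Section~\ref{fibred}. This is the Weyl calculus (Anderson \cite{An}). The gradient of $\tr H$ is $\nabla H=(H_1,H_2)$, where the partial derivatives $H_1,H_2$ are evaluated in the same calculus. The Hessian of $\tr H$ has norm less than $\epsilon$, for every $r$.

Consider loops $\xi$ of Hermitian pairs, of class $H^1$, such that $\xi_2$ has no low modes. Their \emph{action} is
\[
\mathcal A(\xi)=\oint\tr H(\theta,\xi)-\tfrac12\langle K\sigma\xi,\xi\rangle.
\]
Write $\xi=x+\xi''$, where $\xi''=P''\xi$ and $x$ lies in the Hermitian part $E_r\cong\Herm_r^{\ell+1}$ of $\Lambda$.

We eliminate $\xi''$ as in Amann--Zehnder \cite{AZ}. The critical point equation for $\xi''$ is
\[
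\xi''=K\sigma\,\nabla H(\theta,x+\xi'').
\]
The right side is a contraction in $L^2$, so there is a unique solution. Difference quotients in $\theta$ show that it is of class $H^1$. The linearized equation is invertible on $H^1$ as well, as one sees by differentiating it and using $\|w\|_\infty\leq\delta\|\dot w\|_2+C_\delta\|w\|_2$. Hence the solution $\xi(x)$ depends smoothly on $x$ and on the perturbation $G$. We obtain a smooth $U(r)$--invariant function
\[
F_r(x)=\mathcal A(\xi(x))
\]
on $E_r$, with gradient $g=(g_1,0)=P_\Lambda\nabla H$. Put
\begin{equation}\label{PsiPhi}
\Psi=\xi+K\nabla H(\theta,\xi),\qquad\Phi=\Psi-Kg.
\end{equation}
The equation for $\xi''$ says precisely that $\Phi\in\HH_+$.

\subsection{Critical points}

\begin{df}
A \emph{Hermitian sheaf} of rank $r$ is a pair $(u,v)$ of commuting holomorphic $r\times r$ matrix functions on the unit disc, with boundary values of class $H^1$, such that on the unit circle the matrices are normal and their joint spectrum lies in $L_H$.
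\end{df}

Such a pair makes $\Oh^r$ into a one-dimensional sheaf on $\C^3$. Along the boundary, its fibres are mutually orthogonal subspaces of $\C^r$, and so they carry metrics.

\begin{pro}\label{critical}
The map $x\mapsto\Phi$ identifies the critical points of $F_r$ with the Hermitian sheaves of rank $r$. Moreover, locally uniformly on $E_r$,
\begin{equation}\label{commest}
\|[\xi_1,\xi_2]\|_{2}\leq C|\nabla F_r|.
\end{equation}
\end{pro}

\begin{proof}
Since $\lambda\cdot\xi$ commutes with its exponential, we have $[\xi_1,H_1]+[\xi_2,H_2]=0$. Therefore
\begin{equation}\label{Psicomm}
[\Psi_1,\Psi_2]=[\xi_1,\xi_2]-[H_1,H_2],
\end{equation}
and this is anti-Hermitian. From
\begin{equation}\label{duhamel}
[e^{iA},e^{iB}]=-\int_0^1\!\!\int_0^1e^{isA}e^{itB}[A,B]e^{i(1-t)B}e^{i(1-s)A}\,ds\,dt
\end{equation}
we get $|[H_1,H_2]|\leq\epsilon^2|[\xi_1,\xi_2]|$. On the other hand,
\begin{equation}\label{Phicomm}
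[\Phi_1,\Phi_2]=[\Psi_1,\Psi_2]-i[\Phi_1,g_1]
\end{equation}
has only positive modes. Its real and imaginary parts thus have the same $L^2$ norm, and its real part is $O(|g|)$. This proves \eqref{commest}.

At a critical point, then, $\xi_1$ and $\xi_2$ commute and $\Phi=\Psi$ is a Hermitian sheaf. Conversely, a Hermitian sheaf satisfies $\Phi=\xi+K\nabla H(\theta,\xi)\in\HH_+$ with $\xi=\re\Phi$. Comparing modes in $\Phi\pm\Phi^*$ shows that $\xi_2$ has no low modes and that $\xi$ is critical for $\mathcal A$.
\end{proof}

\subsection{Spectral curves}

\begin{lm}\label{spectral}
Consider Hermitian sheaves whose boundary spectrum lies over $T$.
\begin{enumerate}
\item The joint spectrum is a cycle $\sum m_i\Gamma_i$, where each $\Gamma_i$ is the image of a simple holomorphic map from a connected bordered Riemann surface, with boundary on $L_H$.
\item Every effective cycle of such curves, of positive degrees, occurs in this way.
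\item If the $\Gamma_i$ are disjoint embedded discs, then the sheaves with spectrum $\sum m_i\Gamma_i$ form a single unitary orbit. It contains $\bigoplus x_i^{\oplus m_i}$, where $x_i$ has spectrum $\Gamma_i$, and the stabilizer is $\prod U(m_i)$.
\end{enumerate}
\end{lm}

\begin{proof}
Over $T$, the equation of $L_H$ can be written $\bar\Phi=\tau(\theta,\Phi)$ with $\tau$ holomorphic. Applying $\tau$ to commuting matrices, we extend $(u,v)$ across the circle by Schwarz reflection. So the spectrum is an analytic curve, finite over a larger disc. By Rellich's theorem, commuting analytic Hermitian matrices have analytic joint eigenvalues. The normalization of the curve is therefore unramified over the circle, which gives (1).

For the rest we use the following factorization theorem (see Clancey--Gohberg \cite{CG}). A holomorphic vector bundle on the closed disc, with a smooth metric along the boundary, has a holomorphic frame which is unitary on the boundary. This frame is unique up to a constant unitary matrix.

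Given a curve, we push forward its structure sheaf by $z$, give it the obvious boundary metric, and take such a frame. This proves (2).

In (3), a function vanishing on $\bigcup\Gamma_i$ acts by zero on the circle, hence everywhere. So our sheaf is a torsion free sheaf on the reduced smooth curve. It is thus a vector bundle of rank $m_i$ on each $\Gamma_i$, with a boundary metric. Now apply the factorization theorem on each $\Gamma_i$.
\end{proof}

\section{The Hessian and linking numbers}\label{hessian}

\subsection{The Hessian}

Let $D$ and $D'$ be embedded discs of positive degree with boundary over $T$, which are either equal or disjoint. Let $\Phi$ and $\Phi'$ be their Hermitian sheaves, of ranks $e$ and $e'$. Put
\[
M=\Hom(\C^{e'},\C^e),\qquad\rho=\dim M=ee'.
\]
Over each point of the circle, $M$ is an orthogonal sum of lines $M_{pq}$ indexed by pairs of strands. Differentiating $\tr e^{i\lambda\cdot\xi}$ twice, we find that the Hessian of $\tr H$ acts on $M_{pq}\otimes\C^2$ by the real symmetric matrix
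\[
h_{pq}=\int_0^1\nabla^2H\bigl(\theta,s\xi^p+(1-s)\xi'^q\bigr)\,ds.
\]
In particular,
\begin{equation}\label{difference}
\Phi^p-\Phi'^q=(1+Kh_{pq})(\xi^p-\xi'^q).
\end{equation}
The corresponding block of the Hessian of $\mathcal A$ is the Hermitian form
\[
\mathcal Q(w)=\langle hw,w\rangle-\langle K\sigma w,w\rangle,
\]
defined on $M$--valued pairs with $w_2$ high. Eliminating the high modes leaves a Hermitian form $Q_{D,D'}$ on $\Lambda$, which has dimension $\rho(\ell+1)$. These forms are the blocks of the Hessian of $F_r$ at a direct sum of such sheaves. The diagonal block $Q_{D,D}$ is the complexification of the Hessian of $F_e$.

\begin{thm}\label{indexthm}
If $D\neq D'$, then $Q_{D,D'}$ has nullity $\rho$ and index $\lk'(\partial D,\partial D')$. The form $Q_{D,D}$ has nullity $\rho-1+k$ and index $\slk'(D)+(1-k)/2$, where $k=k(D)$.
\end{thm}

The proof occupies the rest of this section. We replace $\mathcal Q$ by a Toeplitz form, and find a large isotropic subspace for that form.

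\subsection{A Toeplitz form}

Linearizing \eqref{PsiPhi}, we see that $w$ lies in the kernel of $\mathcal Q$ if and only if
\begin{equation}\label{kernel}
\phi=(1+Kh)w\in\HH_+,\qquad\psi=(1-Kh)w\in\HH_-.
\end{equation}
For an arbitrary $\phi\in\HH_+$, define $w$ and $\psi$ by the same formulas, and put
\begin{equation}\label{toeplitz}
\mathcal T(\phi)=-\langle K\psi,\phi\rangle=-\langle(K-hKh)w,w\rangle
=\bigl\langle\bigl(K-2(K+KhK)^{-1}\bigr)\phi,\phi\bigr\rangle.
\end{equation}
The last operator is $-K+2h+O(\epsilon^2)$. Let $V_\pm\subset\HH_+$ be the spaces of high modes with values in the $\pm1$ eigenspaces of $K$. Then $\mathcal T$ is uniformly negative on $V_+$ and uniformly positive on $V_-$. Eliminating $V_+\oplus V_-$ leaves a Hermitian form $Q'$ on $\Lambda$.

\begin{lm}\label{compare}
The forms $Q_{D,D'}$ and $Q'$ have the same index and nullity.
\end{lm}

\begin{proof}
The orthogonal complement of $\HH_+$ is $K\HH_-$. So the kernel of $\mathcal T$ is also given by \eqref{kernel}. This remains true if we replace $h$ by $h+t$, for $0\leq t\leq2\epsilon$.

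Both $\mathcal Q$ and $\mathcal T$ have positive definite derivative in $t$, and hence so do the two forms on $\Lambda$. These forms are $h+t+O(\epsilon^2)$ and $2(h+t)+O(\epsilon^2)$, so they are positive definite at $t=2\epsilon$. The index of either one at $t=0$ is therefore the sum of the nullities for $0<t<2\epsilon$.
\end{proof}

\subsection{The Koszul complex}

For $\alpha$ with values in $M$, put $\delta\alpha=\Phi\alpha-\alpha\Phi'$. In the coordinates $(u,v)$, the maps $\alpha\mapsto\delta\alpha$ and $\phi\mapsto\delta\wedge\phi=\delta_1\phi_2-\delta_2\phi_1$ form a complex
\[
M\otimes\Oh\longrightarrow M\otimes\Oh^2\longrightarrow M\otimes\Oh
\]
on a neighborhood of the closed unit disc. By the Koszul resolution, its cohomology is the direct image of the local Ext sheaves between line bundles on $D'$ and $D$.

The complex is therefore exact if $D\neq D'$. If $D=D'$, its cohomology sheaves are $z_*\Oh_D$, $z_*\N$ and $z_*\det\N$, represented along the circle by the diagonal entries. In both cases the cohomology is locally free, so the complex splits. We may thus use it for sections of Hardy class. Set
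\[
\gamma=0\quad\text{if }D\neq D',\qquad\gamma=\frac{1-k}2\quad\text{if }D=D'.
\]

\begin{lm}\label{nullity}
The nullity of $\mathcal Q$ is at most $\rho-2\gamma$.
\end{lm}

\begin{proof}
Let $w$ satisfy \eqref{kernel}, and define $\bar\delta$ using $\Phi^*$ and $\Phi'^*$. Since $Kh_{pq}$ is traceless, $1+Kh_{pq}$ and $1-Kh_{pq}$ have the same determinant. By \eqref{difference} and its conjugate, $\delta\wedge\phi=\bar\delta\wedge\psi$. One side has only positive modes and the other only negative modes, so both vanish.

Suppose $D\neq D'$. Then $\phi=\delta\alpha$ and $\psi=\bar\delta\alpha'$, with $\alpha$ holomorphic and $\alpha'$ antiholomorphic. By \eqref{difference}, $\alpha=\alpha'$ on the circle. So $\alpha$ is constant, and the nullity is at most $\rho$.

Suppose $D=D'$. It suffices to bound the real dimension of the space of Hermitian $w$. Then $\phi$ defines a section of $\N$ with real boundary values, and these sections form a space of dimension $k$. If the section vanishes, then $\phi=\delta\alpha$, and the off-diagonal part of $\alpha$ is anti-Hermitian on the circle. Thus $\re\alpha$ is a real function on $\partial D$. Since $D$ is a disc, this is the real part of a holomorphic function on $D$. Subtracting that function from $\alpha$ leaves a constant anti-Hermitian matrix. Scalars act trivially, so these solutions span at most $\rho-1$ dimensions.
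\end{proof}

\subsection{An isotropic subspace}

Let $f_{pq}(\theta)\in\R^2$ be the unit vector in the direction of $\xi^p-\xi'^q$. When $D=D'$ and $p=q$, take $f_{pp}=\nu^p$ instead. Let $f\colon M\to M\otimes\C^2$ be the map which tensors $M_{pq}$ with $f_{pq}$.

\begin{lm}\label{frame}
There are $\rho$ elements of $\HH_+$ which form a matrix
\[
B=(1+Kh)f\,\eta,\qquad \eta(\theta)\colon\C^\rho\to M,
\]
where $\eta$ is continuous and invertible and $\rot\det\eta=\gamma$.
\end{lm}

\begin{proof}
If $D\neq D'$, take $B=\delta$. By \eqref{difference}, $\eta$ multiplies $M_{pq}$ by $|\xi^p-\xi'^q|$.

If $D=D'$, choose a holomorphic frame $\alpha_1,\ldots,\alpha_\rho$ of $M\otimes\Oh$ whose first $e$ members form a frame of $z_*\Oh_D$. Let $s$ be a nowhere vanishing holomorphic section of $\N^+$ over $D$. As the columns of $B$ we take cocycles representing $\alpha_1s,\ldots,\alpha_es$, followed by $\delta\alpha_{e+1},\ldots,\delta\alpha_\rho$.

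Along the strand $p$ we have $s=c_p(1+Kh_{pp})\nu^p$. Here $\sum_p\rot c_p=(1-k)/2$, because $\N^+$ has Maslov index $k-1$. The cocycle condition and \eqref{difference} show that $B$ has the required form. Both $\eta$ and the frame $(\alpha_j)$ are block triangular with respect to the diagonal and off-diagonal parts of $M$, and so
\[
\det\eta=\prod_pc_p\cdot\prod_{p\neq q}|\xi^p-\xi^q|\cdot\det(\alpha_1,\ldots,\alpha_\rho).
\]
The last factor has no zeros in the disc, so it does not contribute to $\rot\det\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{indexthm}]
Let $i_-$, $i_0$ and $i_+$ be the numbers of negative, zero and positive eigenvalues of $Q'$. Let $\mathcal I\subset\HH_+$ consist of the elements $B\alpha$, where $\alpha$ lies in the Hardy space of $\C^\rho$--valued functions. Real vectors are isotropic for $K$, and both $f_{pq}$ and $h_{pq}f_{pq}$ are real. So \eqref{toeplitz} shows that $\mathcal T$ vanishes on $\mathcal I$. Taking orthogonal complements with respect to $\mathcal T$, we conclude that
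\[
\dim(\mathcal I\cap V_+^\perp)\leq i_0+i_-,\qquad\dim(\mathcal I\cap V_-^\perp)\leq i_0+i_+.
\]

The space $\mathcal I\cap V_\pm^\perp$ is the kernel of a Toeplitz operator. Its symbol is $z^{-\ell/2-1}$ times the component of $(1-Kh)f\eta$ in the $\pm1$ eigenspace of $K$. The component of a real vector $(f_1,f_2)$ is $(f_1\mp if_2)/\sqrt2$. Since $h$ is small, the symbol is invertible.

The index of a Toeplitz operator with continuous invertible symbol is minus the winding number of the determinant \cite{CG}, and it is a lower bound for the dimension of the kernel. With $\omega=\sum_{p,q}\rot f_{pq}$, we get
\begin{equation}\label{twoineq}
i_0+i_\mp\ \geq\ \rho\Bigl(\frac\ell2+1\Bigr)\pm\omega-\gamma.
\end{equation}
Add these two inequalities and use $i_-+i_0+i_+=\rho(\ell+1)$. The result is $i_0\geq\rho-2\gamma$. By Lemma~\ref{nullity}, equality holds here, and hence in \eqref{twoineq}. Thus
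\[
i_-=\omega+\frac{\rho\ell}2+\gamma.
\]
The theorem now follows from \eqref{linking} and Lemma~\ref{compare}.
\end{proof}

\section{The action of the Jacobian}\label{jacobian}

A Hermitian sheaf can be tensored with a flat unitary line bundle on its spectral curve. We extend this action, infinitesimally, to all of $E_r$.

\subsection{Vector fields}

Let $\varphi(\theta,\xi)$ be a smooth real function of compact support. For $x\in E_r$, let $A$ be the holomorphic matrix function on the unit disc with $A(0)$ Hermitian and $\re A=\varphi(\theta,\xi(x))$ on the circle. Put
\[
v_\varphi(x)=P_\Lambda\re[A,\Phi].
\]
This is a smooth equivariant vector field on $E_r$.

\begin{pro}\label{flow}
\begin{enumerate}
\item Locally uniformly, $|dF_r(v_\varphi)|\leq C|\nabla F_r|^2$.
\item At a critical point, $v_\varphi$ lies in the kernel of the Hessian.
\item Let $\Gamma$ be a spectral cycle with boundary over $T$, having a component whose normalization is not a disc. Then there is a $\varphi$ such that $v_\varphi$ is not tangent to the unitary orbit at any critical point with spectrum $\Gamma$.
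\end{enumerate}
\end{pro}

\begin{proof}
We have $\oint\tr A[\Phi_1,\Phi_2]=0$, since the integrand has only positive modes. By \eqref{Phicomm} and \eqref{Psicomm},
\[
dF_r(v_\varphi)=\re\oint\tr A[\Phi_1,g_1]
=-i\oint\tr\varphi(\theta,\xi)\bigl([\xi_1,\xi_2]-[H_1,H_2]\bigr).
\]
Put $\kappa=[\xi_1,\xi_2]$. By \eqref{duhamel}, the last trace is an integral of terms $\tr(\kappa\Pi)$ against a rapidly decreasing weight. Here $\Pi$ is a product of at most five exponentials $e^{iS_j}$, and each $S_j$ is a real linear combination of $\xi_1$ and $\xi_2$.

Let $S=\sum S_j$. Then $|\Pi-e^{iS}|=O(|\kappa|)$, with a constant which is polynomial in the coefficients of the $S_j$. Also $\tr(\kappa e^{iS})=0$, because $\kappa$ is a commutator with $S$ unless all the coefficients of $S$ vanish. So the trace is $O(|\kappa|^2)$, and (1) follows from \eqref{commest}.

At a critical point, $\varphi(\theta,\xi)$ commutes with $\Phi$. Thus $[A,\Phi]=[i\im A,\Phi]$ is pointwise an infinitesimal unitary conjugation, and it satisfies the linearized boundary condition. It also lies in $\HH_+$. Its real part therefore satisfies \eqref{kernel}, which proves (2).

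Suppose that $v_\varphi(x)=[c,x]$ for a constant anti-Hermitian $c$. An element of the kernel of the Hessian of $\mathcal A$ is determined by its component in $\Lambda$. Hence $A-c$ commutes with $\Phi$.

Let $\Sigma$ be the normalization of a component of $\Gamma$, of multiplicity $m$. The trace of $A-c$ on the corresponding generalized eigenspaces is a bounded holomorphic function on $\Sigma$, whose real part on $\partial\Sigma$ is $m\varphi$. If $\Sigma$ is not a disc, its double has positive genus, so there is a nonzero holomorphic $1$--form $\zeta$ on $\Sigma$ which is real along the boundary. Cauchy's theorem gives $\int_{\partial\Sigma}\varphi\zeta=0$. But this fails if $\varphi$ is a bump function at a general point of the boundary, and (3) follows.
\end{proof}

\subsection{Rigidity of spectral curves}

The function $\varphi$ in Proposition~\ref{flow}(3) depends on $\Gamma$. The next lemma lets us use a single $\varphi$ on a whole component of the critical set.

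\begin{lm}\label{constant}
For general $G$, the spectral cycle is constant on every connected set of critical points with boundary spectrum over $T$.
\end{lm}

\begin{proof}
Fix $\varphi\in\PP$, and let $F(t,x)$ be the function $F_r$ for the perturbation $G+t\varphi$. Then
\[
\partial_tF=\oint\tr(\chi\varphi)(\theta,\xi).
\]
Let $\mathcal Z=\{\nabla_xF=0\}$. At a point of $\mathcal Z$, the symmetry of second derivatives shows that $dt\wedge d(\partial_tF)$ vanishes on the kernel of $d(\nabla_xF)$.

Consider the subset of $\mathcal Z$ where $d(\nabla_xF)$ has a given rank. It is covered by countably many submanifolds whose tangent spaces, at points of the subset, are these kernels. By Sard's theorem, the image of $\mathcal Z$ under $(t,\partial_tF)$ has measure zero in $\R^2$. So for almost every $t$, the values of $\partial_tF$ at critical points form a null set.

Now restrict $x$ to a compact ball. The condition that these values form a set of measure less than $\delta$ is open in $G$, and we have just shown that it is dense. Let $\delta$ tend to zero, let the ball grow, and let $\varphi$ run over a countable dense subset of $\PP$. For general $G$, every such function $\oint\tr(\chi\varphi)$ is then constant on connected sets of critical points. These functions determine the boundary of the spectral cycle, with multiplicities, and hence the cycle.
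\end{proof}

\section{The index and Euler characteristics}\label{euler}

\subsection{The index}

Let $U(d)$ act by conjugation on $E=\Herm_d^n$. A tuple is \emph{irreducible} if its stabilizer consists of scalars. Let $E^{\mathrm{red}}$ be the closed set of reducible tuples. The quotients $E/U(d)$ and $E^{\mathrm{red}}/U(d)$ are closed semialgebraic sets. So the fixed point index is defined for maps of them, and it is additive, commutative and homotopy invariant (Dold \cite[Chapter VII]{Do}).

Let $O\subset E$ be a bounded invariant open set, and let $v$ be an equivariant vector field which is nowhere tangent to the orbits along $\partial O$. A zero of $v$ counts as a point of tangency. Near an orbit to which $v$ is not tangent, a linear function on a slice gives an invariant function which increases along $v$. So for small $t>0$, the time $t$ map of $v$ has no fixed points on $\partial O/U(d)$.

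\begin{df}
The \emph{index} $I(v,O)$ is the fixed point index of this map on $O/U(d)$, minus its fixed point index on $(O\cap E^{\mathrm{red}})/U(d)$. Suppose an invariant function $W$ has an isolated compact invariant set of critical points. The index of $W$ along this set is $I(-\nabla W,O)$, where $O$ is a small neighborhood of it.
\end{df}

This is analogous to the coefficient of the free orbit in the equivariant gradient degree of G\k{e}ba \cite{Ge}. We write $\chi_c$ for the Euler characteristic with compact supports.

\begin{lm}\label{local}
\begin{enumerate}
\item Consider a nondegenerate critical orbit with stabilizer $S$, and let $R$ be the negative space of the Hessian. Its index is $\chi_c(R^{\mathrm{irr}}/S)$, where $R^{\mathrm{irr}}$ consists of the points fixed only by scalars.
\item Let $\mathcal Z$ be an isolated compact invariant critical set. Suppose there is an equivariant vector field $v$, nowhere tangent to the orbits along $\mathcal Z$, with $|dW(v)|\leq C|\nabla W|^2$ near $\mathcal Z$. Then the index along $\mathcal Z$ is zero.
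\end{enumerate}
\end{lm}

\begin{proof}
For (1), we use the equivariant Morse lemma on a slice and contract the positive directions. This reduces us to the map $x\mapsto2x$ on the cones $R/S$ and $R^{\mathrm{red}}/S$. On the one point compactification of either cone, this map is homotopic to the identity, and the point at infinity is attracting. By the Lefschetz formula, the index at the vertex is $\chi_c$ of the cone.

For (2), consider $-\nabla W+sv$ with $0<s<1/C$. If it is tangent to an orbit, then $|\nabla W|^2=s\,dW(v)$, which forces $\nabla W=0$. Then $v$ is tangent to an orbit in $\mathcal Z$, contrary to assumption. So $-\nabla W$ is homotopic to a field with no tangencies.
\end{proof}

\subsection{Quadratic functions}

Let $C$ be a symmetric $s\times s$ matrix of nonnegative integers. For a dimension vector $m$, put $U(m)=\prod U(m_i)$ and
\[
R_m(C)=\bigoplus_i\Herm_{m_i}^{C_{ii}}\oplus\bigoplus_{i<j}\Hom(\C^{m_j},\C^{m_i})^{C_{ij}},
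\qquad e_m(C)=\chi_c\bigl(R_m(C)^{\mathrm{irr}}/U(m)\bigr).
\]
The following argument is modeled on the use of framed quiver moduli in Reineke \cite{Re}.

\begin{pro}\label{quiver}
The solution of \eqref{nahm} is
\[
y_i=\prod_{m\neq0}(1-x^m)^{-m_ie_m(C)}.
\]
\end{pro}

\begin{proof}
Define $y_i$ by this product. For a dimension vector $b$, consider a point of $R_m(C)$ together with $b_j$ vectors in each $\C^{m_j}$. Call this configuration \emph{cyclic} if the vectors generate $\bigoplus\C^{m_j}$ under the given maps and their adjoints. Let $Y_b$ be the generating series, in $x^m$, of $\chi_c$ of the space of cyclic configurations modulo $U(m)$. We compute $Y_b$ in two ways.

First, a point of $R_m(C)$ is an orthogonal sum $\bigoplus V_\alpha\otimes\C^{\mu_\alpha}$, with the $V_\alpha$ distinct and irreducible. The vectors give a $\mu_\alpha\times t_\alpha$ matrix for each $\alpha$, where $t_\alpha=b\cdot\dim V_\alpha$. The configuration is cyclic if and only if each of these matrices has rank $\mu_\alpha$. Modulo $U(\mu_\alpha)$, such matrices form a bundle of positive definite Hermitian forms over a Grassmannian, with $\chi_c=(-1)^{\mu_\alpha}\binom{t_\alpha}{\mu_\alpha}$. Summing over finite sets of irreducibles gives
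\[
Y_b=\prod_{m\neq0}(1-x^m)^{(b\cdot m)e_m}=\prod_jy_j^{-b_j}.
\]

Second, take a single vector in $\C^{m_i}$. It is nonzero unless $m=0$. Normalize it to be a positive multiple of the first basis vector, and split off that line. The multiple contributes $\chi_c(\R_{>0})=-1$. Each Hermitian matrix at $i$ leaves a real diagonal entry and a vector in $\C^{m_i-1}$. Each map between $i$ and $j$ leaves a vector in $\C^{m_j}$. The smaller configuration has $C_{ij}$ vectors at each $j$, and it is cyclic exactly when the original one is. Hence
\[
y_i^{-1}=1-(-1)^{C_{ii}}x_i\prod_jy_j^{-C_{ij}}.\qedhere
\]
\end{proof}

\section{Main results}\label{results}

Let $D$ be the disc of a local model, with $k=k(D)$, and let $e$ be the degree of $z|_D$. By Lemma~\ref{spectral}, $D$ gives an irreducible critical point $x_D$ of $F_e$. By Theorem~\ref{indexthm}, the normal space to its orbit splits as $\Sigma_0\oplus\Sigma'$. Here $\Sigma_0\cong\R^k$ is the kernel of the Hessian, while on $\Sigma'$ the Hessian is nondegenerate of index
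\begin{equation}\label{iota}
\iota=\slk'(D)+\frac{1-k}2.
\end{equation}

The point $x_D\otimes1_d\in E_{ed}$ has stabilizer $U(d)$. The normal space to its orbit is $(\Sigma_0\oplus\Sigma')\otimes\Herm_d$, and the Hessian there is the previous one tensored with the trace form. For small $X\in\Sigma_0\otimes\Herm_d$, the implicit function theorem gives a unique small $X'\in\Sigma'\otimes\Herm_d$ such that $F_{ed}$ is critical in the directions $\Sigma'\otimes\Herm_d$ at the point
\[
j(X)=x_D\otimes1_d+X+X'.
\]
We define the \emph{potential} of $D$ in degree $d$ by $W_d(X)=F_{ed}(j(X))$. It is an invariant function germ on $\Herm_d^k$. Its critical orbits are the isomorphism classes of Hermitian sheaves near $dD$. For $a\geq0$, put
\[
W_{d,a}(X_1,\ldots,X_k,Y_1,\ldots,Y_a)=W_d(X_1,\ldots,X_k)-\tr(Y_1^2+\cdots+Y_a^2).
\]

\begin{thm}\label{main}
Let $D$ be half of a smooth real rational curve with real points, in a smooth real quasi-projective threefold with a real holomorphic volume form. More generally, let $D$ be the disc of any local model. Suppose that $D$ is isolated through degree $d$, and let $a\geq0$.
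\begin{enumerate}
\item For $d'\leq d$, the origin is an isolated critical point of $W_{d',a}$. Let $n_{d'}(a)\in\Z$ be its index.
\item For a sufficiently small general perturbation $G$, the simple discs near $D$ of degree between $1$ and $d$ are embedded, generic, disjoint and finite in number.
\item For every such $G$, the contribution of $D$ in framing $a$ is
\[
N_d(a)=\sum_{j\mid d}\frac{n_{d/j}(a)}{j^2}.
\]
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{final}. By Lagrange inversion, $(-1)^{ad}N_d(a)$ is a polynomial in $a$, so the theorem determines the contributions in negative framings as well.

For a generic disc there are no matrices $X_i$, and the formula reduces to the case $s=1$ of Proposition~\ref{quiver}.

\begin{cor}
For $a\geq0$, the integers underlying \eqref{KLformula} are
\[
n_d(a)=\chi_c\bigl((\Herm_d^a)^{\mathrm{irr}}/U(d)\bigr).
\]
\end{cor}

For instance, an irreducible pair of Hermitian $2\times2$ matrices is classified by two traces and a positive definite $2\times2$ Gram matrix. The moduli space is thus $\R^5$, and $n_2(2)=-1$. This agrees with the value $N_2=-\frac34$ given by \eqref{KLformula}.

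\begin{example}
Suppose the normal bundle is $\Oh\oplus\Oh(-2)$. A single Hermitian matrix is irreducible only when $d=1$. So $N_d(0)=n_1/d^2$, where $n_1\in\{0,\pm1\}$ is the local degree of the derivative of $W_1$.
\end{example}

\begin{example}
Take $\ell=1$ and $D=\{u=v=0\}$. Let $H(\theta,\xi_1)$ be a polynomial in $\xi_1$ vanishing to third order, cut off near $\xi=0$. The normal bundle is $\Oh(1)\oplus\Oh(-3)$. For small matrices the cutoff does not affect the Weyl calculus \cite{An}, and we find
\[
W_d(X,Y)=\oint\tr H\bigl(\theta,X\cos\tfrac\theta2+Y\sin\tfrac\theta2\bigr).
\]
Every symmetrically ordered real polynomial vanishing to third order arises in this way. Consider
\[
W_d^\pm=\tr\bigl(X^2Y-\tfrac13Y^3\pm\tfrac14Y^4\bigr).
\]
After adding $\delta\tr Y$ with $\delta\geq0$, the critical point equations are
\[
XY+YX=0,\qquad X^2=Y^2\mp Y^3-\delta.
\]
Then $X$ both commutes and anticommutes with $Y^3$. So $YX=0$, and the second equation forces $X=0$. For $\delta=0$ the origin is therefore isolated, and $D$ is isolated by Lemma~\ref{spectral}(2).

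For $\delta>0$, the eigenvalues of $Y$ are the two small roots $t_1>0>t_2$ of $t^2\mp t^3=\delta$, and $t_1+t_2$ has sign $\pm$. The Hessian has coefficient $t_i+t_j$ on the blocks of $X$, and has the sign of $-t_i$ on the diagonal blocks of $Y$. The critical orbits are thus nondegenerate, with negative spaces $R_m(C^\pm)$, where
\[
C^+=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad C^-=\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
By Lemma~\ref{local} and Proposition~\ref{quiver},
\[
N_d^+(0)=-\frac2{d^2},\qquad N_d^-(0)=-\frac1{d^2}\binom{2d}d.
\]
The integers $n_d(0)$ are $-2,0,0,0,\ldots$ in the first case and $-2,-1,-2,-4,\ldots$ in the second. The germs $W_1^+$ and $W_1^-$ are equivalent real $D_4$ singularities. So the normal bundle and the potential $W_1$ for deformations of the disc do not determine the contribution of its multiple covers.
\end{example}

\section{Final calculations}\label{final}

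\subsection{Outline}

We now prove Theorem~\ref{main}. By Proposition~\ref{embed} we may work in a local model. Shrink the neighborhood $U$ so that its part over the unit circle lies over $T$. The hypothesis also holds in every degree $d'\leq d$, so it is enough to analyze $W_{d,a}$.

A critical point of $W_d$ near the origin is a Hermitian sheaf with spectrum in $U$. Its spectrum must be $dD$. By Lemma~\ref{spectral}(3) it lies in the orbit of $x_D\otimes1_d$, and so it is the origin. This proves part (1).

The construction of $W_{d,a}$ depends smoothly on $G$. For small $G$ it gives a function $W$ on a fixed small ball, whose total index is $n_d(a)$. Let $\mathcal Z$ be its critical set. We claim that the orbits in $\mathcal Z$ are exactly the classes of Hermitian sheaves of rank $ed$ with spectrum in $U$.

A point of $\mathcal Z$ has spectrum in $U$ by continuity. Conversely, the sheaves with spectrum in $U$ form a bounded set in $E_{ed}$, since their boundary values are normal matrices. As $G\to0$, any limit of them is an unperturbed sheaf with spectrum in $U$, and so lies in the orbit of $x_D\otimes1_d$. This proves the claim.

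Choose $G$ as in Lemmas~\ref{transverse} and~\ref{constant}. Write $\mathcal Z=\mathcal Z_0\sqcup\mathcal Z_1$, where $\mathcal Z_0$ consists of the sheaves all of whose spectral components are discs. We compute the indices of the two parts separately.

\subsection{Curves other than discs}

We first transfer the vector fields $v_\varphi$ to the domain of $W$. Let $\mathfrak m$ be an invariant complement to $\mathfrak u(d)$ in $\mathfrak u(ed)$. At $j(X)$ we have
\[
E_{ed}=\operatorname{im}(dj)\oplus(\Sigma'\otimes\Herm_d)\oplus[\mathfrak m,j(X)],
\]
and $dF_{ed}$ vanishes on the last two summands. Project $v_\varphi$ to the first summand, and extend it by zero in the variables $Y_i$. The resulting field $v$ satisfies $|dW(v)|\leq C|\nabla W|^2$.

At a critical point, $v_\varphi$ has no component in the second summand, by Proposition~\ref{flow}(2). Hence $v$ is tangent to the $U(d)$ orbit if and only if $v_\varphi$ is tangent to the $U(ed)$ orbit.

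By Lemma~\ref{transverse}, a point of $\mathcal Z_0$ has spectrum $\sum m_iD_i$, where the $D_i$ are disjoint generic discs. Comparing the nullities in Theorem~\ref{indexthm} with the stabilizer in Lemma~\ref{spectral}(3), we see that its orbit is nondegenerate. So the orbits in $\mathcal Z_0$ are isolated, and every $v_\varphi$ is tangent to them.

By Proposition~\ref{flow}(3), $\mathcal Z_1$ is exactly the set of critical points at which some $v_\varphi$ is not tangent to the orbit. This is an open condition. Thus both $\mathcal Z_0$ and $\mathcal Z_1$ are compact, and $\mathcal Z_0$ consists of finitely many orbits. Applying this in each degree $d'\leq d$ proves part (2).

On a connected component of $\mathcal Z_1$ the spectrum is constant, by Lemma~\ref{constant}. So a single $v_\varphi$ is nowhere tangent to the orbits on that component, and therefore on an open and closed subset of $\mathcal Z_1$ containing it. By compactness, $\mathcal Z_1$ is a finite disjoint union of such subsets. Lemma~\ref{local}(2) shows that the index along $\mathcal Z_1$ is zero.

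\subsection{Conclusion}

Let $D_1,\ldots,D_s$ be the simple discs in $U$ of degree between $1$ and $d$, and let $d_i$ be their degrees. The orbits in $\mathcal Z_0$ correspond to the dimension vectors $m$ with $\sum m_id_i=d$. Let $C'$ be the matrix \eqref{Cmatrix} formed with $\lk'$ and $\slk'$. By Theorem~\ref{indexthm}, the negative space of the Hessian of $F_{ed}$ at the orbit indexed by $m$ is the representation $R_m(C')$ of $U(m)$.

In passing from $F_{ed}$ to $W$, we remove $\iota$ negative copies of $\Herm_d$ and add $a$ of them. As a representation of $U(m)$, we have $\C^d=\bigoplus\C^{d_i}\otimes\C^{m_i}$, and hence $\Herm_d=R_m\bigl((d_id_j)\bigr)$. So the negative space of $W$ has the character of $R_m(C)$, where
\[
C_{ij}=C'_{ij}+(a-\iota)d_id_j.
\]
By \eqref{iota}, the same shift changes $\slk'(D)$ into $a+(k-1)/2$. Comparing with \eqref{framing}, we see that $C$ is the matrix \eqref{Cmatrix} in framing $a$.

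Apply this description to the cycles $D_i$ and $D_i+D_j$, in their own degrees. It shows that $C_{ii}\geq0$, and that $C_{ij}\geq0$ whenever $d_i+d_j\leq d$. The remaining entries do not affect \eqref{nahm} through degree $d$, so we may replace them by zero. Lemma~\ref{local}(1) now gives
\[
n_{d'}(a)=\sum_{m:\ \sum m_id_i=d'}e_m(C)\qquad(d'\leq d).
\]
By Proposition~\ref{quiver}, we have modulo $x^{d+1}$
\[
\sum_id_i\log y_i(x^{d_1},\ldots,x^{d_s})
=-\sum_{d'\leq d}d'\,n_{d'}(a)\log(1-x^{d'}).
\]
Comparing the coefficient of $x^d$ with \eqref{Nd}, we obtain
\[
N_d(a)=\sum_{j\mid d}\frac{n_{d/j}(a)}{j^2}.
\]
This completes the proof of Theorem~\ref{main}. \qed

\end{document}
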